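\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={6in,9in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\hn}{\mathbb{H}^{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dv}{\,{\rm d}v}
\newcommand{\Xo}{X\setminus\{x_0\}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Optimal Hardy--Poincar\'e inequalities]{Optimal Hardy--Poincar\'e inequalities on the hyperbolic space\\ and on symmetric spaces of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berchio, Ganguly, Grillo and Pinchover found explicit critical Hardy weights for $-\Delta-\lambda$ on the hyperbolic space $\hn$, for all $\lambda$ up to the bottom $\lambda_1$ of the spectrum. We extend their theorem, so far known in rank one, to every Riemannian symmetric space of noncompact type. Let $N$ be the dimension and $\nu$ the dimension at infinity. The best constant in $-\Delta-\lambda_1\ge I/r^2$ is shown to be $(\min\{N,\nu\}-2)^2/4$ on all irreducible spaces outside two families and three exceptional cases, and this formula is shown to be false in general. After a shift of the distance $r$, the best constant is $(\nu-2)^2/4$ without exception. On $\hn$ we prove the conjecture of the same authors on the best $L^2$ remainder in the sharp Hardy inequality. We determine its constant to within $2/15$ in each dimension and up to $O(1/N)$ as $N\to\infty$, and we show that the corresponding operator is critical.
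\end{abstract}

\maketitle

\section{Introduction}

On $\mathbb R^N$, nothing can be added to the right hand side of the sharp Hardy inequality. The same inequality holds on Cartan--Hadamard manifolds by the work of Carron \cite{Carron}, but negative curvature leaves room for further terms. One then looks for \emph{critical} improvements. Here a nonnegative Schr\"odinger operator $P$ is called critical in a domain if the quadratic form inequality $P\ge W$ fails there for every $W\gneqq0$.

Let $r$ be the distance from a pole $x_0$ of the hyperbolic space $\hn$, and set
\[
g(r):=\frac{r\coth r-1}{r^2},\qquad h(r):=\frac1{r^2}-\frac1{\sinh^2r}.
\]
Let $\lambda\le\lambda_1=(N-1)^2/4$ and $\gamma:=2\sqrt{\lambda_1-\lambda}$. Berchio, Ganguly, Grillo and Pinchover \cite[Theorem 2.1]{BGGP} proved that
\begin{equation}\label{bggp}
-\Delta_{\hn}-\lambda\ \ge\ \frac{(\gamma+1)^2}{4r^2}+\frac{\gamma(\gamma+1)}2\,g(r)+\frac{(N-2)^2-(\gamma+1)^2}{4\sinh^2r},
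\end{equation}
and that the difference of the two sides is critical in $\hn\setminus\{x_0\}$. The case $\lambda=\lambda_1$ goes back to \cite{AK,BGG}. Approaches through Bessel and Riccati pairs were later given in \cite{FLLM,KKPZ}. Fischer and Peyerimhoff \cite{FP} extended the result to harmonic manifolds, which include the symmetric spaces of rank one; see also \cite{FR}. Our contributions are the following.

\medskip
\noindent$\bullet$ \textbf{Critical inequalities in arbitrary rank.} The proofs just mentioned use either a radial volume density or a comparison of radial curvatures. On a symmetric space $X$ of rank at least two the density is not radial, and every geodesic lies in a flat, so that curvature comparison does not even detect the spectral gap. Hardy and Pitt inequalities on such spaces were obtained by harmonic analysis in \cite{KKR,RR}, with unspecified constants. Optimal weights can also be produced from Green functions and Green potentials \cite{DFP,DKP}, but this does not identify the best constant for a prescribed weight such as $r^{-2}$. Theorem \ref{main} gives, for every $X$ and every $\lambda\le\lambda_1(X)$, a positive critical weight built from elementary functions. On $\hn$ it is the weight in \eqref{bggp}.

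\medskip
\noindent$\bullet$ \textbf{The best constant at the bottom of the spectrum.} Define
\[
I_X(\lambda):=\inf_{0\ne u\in C_c^\infty(\Xo)}\frac{\int_X|\nabla u|^2\dv-\lambda\int_Xu^2\dv}{\int_X u^2r^{-2}\dv}.
\]
Two dimensions are relevant: $N=\dim X$, and the dimension at infinity $\nu$, which governs the large time behaviour of the heat kernel \cite{AJ} and equals $3$ in rank one. The known value $I_{\hn}(\lambda_1)=1/4$ for $N\ge3$ suggests the formula
\begin{equation}\label{guess}
I_X(\lambda_1)=\frac{(\min\{N,\nu\}-2)^2}{4}.
\end{equation}
In Theorem \ref{best} we prove \eqref{guess} for most irreducible spaces, including $SL(n,\mathbb R)/SO(n)$, and we disprove it for an infinite family of irreducible spaces. Theorem \ref{shift} provides a sharp statement that holds on every $X$.

\medskip
\noindent$\bullet$ \textbf{The best $L^2$ remainder.} Let $\hat\lambda^N$ be the largest $\lambda$ such that
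\begin{equation}\label{hat}
\int_{\hn}|\nabla u|^2\dv\ge\frac{(N-2)^2}4\int_{\hn}\frac{u^2}{r^2}\dv+\lambda\int_{\hn}u^2\dv\qquad\forall u\in C_c^\infty(\hn\setminus\{x_0\}).
\end{equation}
Inequality \eqref{bggp} gives $\hat\lambda^N\ge N-2$. In \cite{BGGP} it is conjectured that this bound is strict for $N>3$. The value of $\hat\lambda^N$ and the criticality of \eqref{hat} at $\lambda=\hat\lambda^N$ are left open there. Theorem \ref{hyp} proves the conjecture and the criticality, and shows that
\[
\hat\lambda^N=\frac{N(N-1)}6+\frac{N-2}{\sqrt{15}}-\frac{20}{63}+O(N^{-1}).
\]
The leading term is one sixth of the absolute value of the scalar curvature. Theorem \ref{scal} gives a remainder of this type in every rank.

\medskip
\noindent$\bullet$ \textbf{Plan of the paper.} Section \ref{results} contains the statements. The inequalities on symmetric spaces are proved in Section \ref{proofs}, where the main tool is a convexity inequality for root systems. Section \ref{optimality} deals with best constants, and Section \ref{hyperbolic} with the hyperbolic space. Some elementary estimates are collected in the Appendix.

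\section{Main results}\label{results}

Let $X=G/K$ be a Riemannian symmetric space of noncompact type, let $x_0=eK$ and $r={\rm d}(\cdot,x_0)$. We use the standard notation of \cite{Hel}: $\fa$ is a Cartan subspace, $\ell=\dim\fa$ is the rank, $\fa^+$ is the open Weyl chamber, and $\Sigma^+$ is the set of positive restricted roots. The multiplicity of $\alpha$ is $m_\alpha$, with $m_\alpha=0$ if $\alpha$ is not a root. Each point of $X$ is $k\exp(H)x_0$ with $k\in K$ and a unique $H\in\overline{\fa^+}$, and then $r=|H|$. We regard functions of $H$ as $K$-invariant functions on $X$. The volume density and the bottom of the spectrum are
\[
\delta(H)=\prod_{\alpha\in\Sigma^+}\sinh^{m_\alpha}\alpha(H),\qquad \lambda_1=\Big|\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha\Big|^2 .
\]
Unless otherwise stated, the metric is scaled so that $\max|\alpha|=1$, as on $\hn$.

The set $R:=\{\alpha\in\Sigma^+:2\alpha\notin\Sigma^+\}$ consists of the positive roots of a reduced root system. For $\alpha\in R$ put
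\[
n_\alpha:=m_\alpha+m_{\alpha/2},\qquad d_\alpha:=\min\{n_\alpha,2\},\qquad k_\alpha:=\frac{n_\alpha-d_\alpha}2 .
\]
We shall use three dimensions:
\[
N=\ell+\sum_{\alpha\in R}n_\alpha,\qquad \nu=\ell+2|R|,\qquad D:=\ell+\sum_{\alpha\in R}d_\alpha\le\min\{N,\nu\}.
\]
Note that $D\ge3$ unless $X=\mathbb H^2$. For $\lambda\le\lambda_1$ set $\gamma:=2\sqrt{\lambda_1-\lambda}$ and
\begin{equation}\label{Psi}
\Psi_\lambda:=\frac{r^{1-\ell/2}}{\sqrt{\delta(H)}}\Big(\frac r{\sinh r}\Big)^{\gamma/2}\prod_{\alpha\in R}\Big(\frac{\alpha(H)}{|\alpha|r}\Big)^{d_\alpha/2}\Big(\frac{\tanh(\alpha(H)/2)}{\tanh(|\alpha|r/2)}\Big)^{k_\alpha}.
\end{equation}
Our weight is $V_\lambda:=-\Delta_X\Psi_\lambda/\Psi_\lambda-\lambda$. It is written out in \eqref{Vlambda} below.

\begin{thm}\label{main}
Let $X$ be any Riemannian symmetric space of noncompact type and let $\lambda\le\lambda_1$. Then
\begin{equation}\label{mainineq}
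\int_X|\nabla u|^2\dv-\lambda\int_Xu^2\dv\ge\int_XV_\lambda u^2\dv\qquad\forall u\in C_c^\infty(X),
\end{equation}
and $-\Delta_X-\lambda-V_\lambda$ is critical in $\Xo$. The weight $V_\lambda$ is smooth and positive in $\Xo$, it equals $\frac{(N-2)^2}{4r^2}+O(1)$ as $r\to0$, and
\begin{equation}\label{radial}
V_\lambda\ge\frac{(D-2)^2+\gamma(\gamma+2)}{4r^2}+\frac{\gamma(\gamma+1)}2\,g(r)+\frac{(N-2)^2-(D-2)^2-\gamma(\gamma+2)}{4\sinh^2r}.
\end{equation}
\end{thm}

\begin{rem}
In rank one the product in \eqref{Psi} equals $1$. Hence on $\hn$, $N\ge2$, the weight $V_\lambda$ is the right hand side of \eqref{bggp}. If $X$ has any rank and all $n_\alpha\ge2$, then $D=\nu$ and we obtain
\[
-\Delta_X-\lambda_1\ge\frac{(\nu-2)^2}{4r^2}+\frac{(N-\nu)(N+\nu-4)}{4\sinh^2r}.
\]
The inequality of \cite{AK,BGG} is the case $\nu=3$ of this formula. If $G$ is complex, then \eqref{radial} is an equality.
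\end{rem}

Next we turn to \eqref{guess}.

\begin{thm}\label{best}
For every $X$,
\begin{equation}\label{twosided}
\frac{(D-2)^2}4\le I_X(\lambda_1)\le\frac{(\min\{N,\nu\}-2)^2}4 .
\end{equation}
Moreover:
\begin{itemize}
\item[$(i)$] if all $n_\alpha\ge2$, or if all $n_\alpha\le2$, the two bounds coincide and \eqref{guess} holds;
\item[$(ii)$] for $X_p:=SO_0(p,2p+1)/(SO(p)\times SO(2p+1))$, where $N=\nu=2p^2+p$ and $D=p^2+2p$, formula \eqref{guess} is false for every $p\ge3$, and
\[
I_{X_p}(\lambda_1)=\frac{(D-2)^2}4\big(1+O(p^{-1/5})\big)\qquad\text{as }p\to\infty.
\]
\end{itemize}
\end{thm}

\begin{rem}
By the tables of multiplicities \cite[Chapter X]{Hel0}, case $(i)$ covers all irreducible spaces except those of the groups $SO_0(p,q)$ with $p\ge2$ and $q\ge p+3$, $SO^*(4n)$ with $n\ge2$, $E_{7(-5)}$, $E_{7(-25)}$ and $E_{8(-24)}$. On $SL(n,\mathbb R)/SO(n)$, for instance, the Euclidean constant $(N-2)^2/4$ and the full spectral gap can be used at the same time.

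For $\ell\ge2$ one has $2(D-2)\ge\nu-2$, so the bounds in \eqref{twosided} differ by a factor of at most $4$. By $(ii)$, this whole factor is lost on $X_p$ as $p\to\infty$. Thus the appearance of $D$ in \eqref{radial} is not an artefact of the proof.
\end{rem}

The constant $(\nu-2)^2/4$ is recovered on every space by moving the singularity. Define $Z\in\overline{\fa^+}$ by prescribing, for the simple roots $\alpha$ of $R$,
\[
\alpha(Z)=\sqrt2\ \text{ if }n_\alpha=1,\qquad \alpha(Z)=0\ \text{ if }n_\alpha\ge2 .
\]

\begin{thm}\label{shift}
For every $X$ and all $u\in C_c^\infty(X)$,
\begin{equation}\label{shiftineq}
\begin{aligned}
\int_X|\nabla u|^2\dv-\lambda_1\int_Xu^2\dv&\ge\frac{(\nu-2)^2}4\int_X\frac{u^2}{|H+Z|^2}\dv\\
&\ge\frac{(\nu-2)^2}4\int_X\frac{u^2}{(r+|Z|)^2}\dv .
\end{aligned}
\end{equation}
The constant $(\nu-2)^2/4$ is sharp for both weights, even among functions supported outside a given ball.
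\end{thm}

\begin{cor}\label{both}
On every $X$ there is a positive radial weight $W$, smooth in $\Xo$, such that $-\Delta_X-\lambda_1-W$ is critical in $\Xo$ and
\[
\lim_{r\to0}r^2W=\frac{(N-2)^2}4,\qquad\lim_{r\to\infty}r^2W=\frac{(\nu-2)^2}4 .
\]
Neither limit can be larger for a weight $W$ with $-\Delta_X-\lambda_1\ge W$.
\end{cor}

We now fix the Euclidean Hardy constant and look for an $L^2$ remainder. Let $-S<0$ be the scalar curvature of $X$, and put $c_\alpha:=m_\alpha(m_\alpha+2m_{2\alpha}-2)/4$ for $\alpha\in\Sigma^+$.

\begin{thm}\label{scal}
For every $X$, the function
\[
\Omega:=\frac S6+\sum_{\alpha\in\Sigma^+}c_\alpha|\alpha|^2\Big(\frac13-h(\alpha(H))\Big)
\]
satisfies
\[
\int_X|\nabla u|^2\dv\ge\frac{(N-2)^2}4\int_X\frac{u^2}{r^2}\dv+\int_X\Omega u^2\dv\qquad\forall u\in C_c^\infty(\Xo),
\]
and the associated operator is critical in $\Xo$. One always has $\Omega\ge S/8$, and $\Omega\ge S/6$ if no root has multiplicity one.
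\end{thm}

The factors $1/8$ and $1/6$ cannot be increased, since $S/8=\lambda_1$ on $\mathbb H^2$ and $S/6=\lambda_1$ on $\mathbb H^3$. On $\hn$ we can be much more precise. Put
\[
a:=\frac{(N-1)(N-3)}4,\qquad\Lambda_N(\theta):=\frac{N(N-1)}6+\frac{\sqrt{60a+\theta^2}-\theta}{15}.
\]

\begin{thm}\label{hyp}
Let $N\ge4$.
\begin{itemize}
\item[$(i)$] The operator $-\Delta_{\hn}-\hat\lambda^N-\frac{(N-2)^2}{4r^2}$ is critical in $\hn\setminus\{x_0\}$, and $\hat\lambda^N-\lambda_1$ is the lowest eigenvalue of $-\Delta-a\,h(|x|)$ in $L^2(\mathbb R^2)$.
\item[$(ii)$] One has $N-2<\Lambda_N(6)\le\hat\lambda^N\le\Lambda_N(4)<\Lambda_N(6)+\frac2{15}$.
\item[$(iii)$] As $N\to\infty$, $\hat\lambda^N=\frac{N(N-1)}6+\frac{N-2}{\sqrt{15}}-\frac{20}{63}+O(N^{-1})$.
\item[$(iv)$] Inequality \eqref{hat} with $\lambda=\hat\lambda^N$ holds on every $N$-dimensional Cartan--Hadamard manifold whose radial sectional curvatures from $x_0$ are at most $-1$.
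\end{itemize}
\end{thm}

\begin{rem}
For example, $2.2\le\hat\lambda^4<2.255$ and $3.765<\hat\lambda^5<3.845$. These values, as well as $\hat\lambda^3=1$, conflict with the bound $\hat\lambda^N\le N(N-2)/4$ stated in \cite[Section 2.1]{BGGP}. The proof given there uses that $(2\sinh r\,\log\tanh\frac r2)^{-2}$ tends to $0$ at infinity, whereas its limit is $1/4$. This does not affect \eqref{bggp}.
\end{rem}

\noindent\textbf{Open problems.} We do not determine $I_X(\lambda_1)$ exactly when some $n_\alpha$ equals $1$ and another exceeds $2$. We also have no closed formula for the eigenvalue in Theorem \ref{hyp}$(i)$.

\section{Proof of Theorems \ref{main} and \ref{scal} and of inequality \eqref{shiftineq}}\label{proofs}

Write $Q(u):=\int_X(|\nabla u|^2-\lambda_1u^2)\dv$. The scaling $\max|\alpha|=1$ is not used before the proof of Theorem \ref{main}.

We recall some classical facts, see \cite[Chapter I, \S5 and Chapter II, \S3]{Hel} and \cite[Part I, Theorem 2.1.1]{HS}. The set $X':=K\exp(\fa^+)x_0$ is open and of full measure. The map $H:X'\to\fa^+$ is a proper Riemannian submersion, and it sends ${\rm d}v$ to a constant multiple of $\delta\,{\rm d}H$. For smooth $\psi$ on $\fa^+$,
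\[
(-\Delta_X-\lambda_1)(\delta^{-1/2}\psi)=\delta^{-1/2}(-\Delta_\fa+U)\psi,\qquad U:=\sum_{\alpha\in\Sigma^+}\frac{c_\alpha|\alpha|^2}{\sinh^2\alpha(H)} .
\]
Let $\alpha\in R$, and set $c_{\alpha/2}=0$ if $\alpha/2$ is not a root. Then $c_{\alpha/2}\ge0$ and $c_\alpha+c_{\alpha/2}=n_\alpha(n_\alpha-2)/4$. Since $2\sinh(t/2)\le\sinh t$, it follows that
\begin{equation}\label{U}
U\ge\sum_{\alpha\in R}\frac{n_\alpha(n_\alpha-2)|\alpha|^2}{4\sinh^2\alpha(H)} .
\end{equation}

For a smooth $\psi>0$ on $\fa^+$ put $V[\psi]:=U-\Delta_\fa\psi/\psi$. Let $\tau(H):={\rm dist}(H,\partial\fa^+)$. We call $\psi$ \emph{admissible} if $\psi^2\le Cr^{2-\ell}$ on $\fa^+$ and $\psi^2/\tau$ is bounded on each set $\{1/j\le r\le j\}$. Our first lemma adapts the usual ground state and null sequence arguments to the chamber.

\begin{lem}\label{gs}
Let $\psi>0$ be smooth on $\fa^+$, let $\Psi=\delta^{-1/2}\psi$, and let $W$ be a measurable function on $X$ which is bounded below.
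\begin{itemize}
\item[$(i)$] If $W\le V[\psi]$, then $Q(u)\ge\int_XWu^2\dv$ for all $u\in C_c^\infty(X)$.
\item[$(ii)$] If $\psi$ is admissible, there are Lipschitz functions $0\le\zeta_j\le1$ with compact support in $\fa^+$ such that $\zeta_j\to1$ pointwise and $\int_{\fa^+}\psi^2|\nabla\zeta_j|^2\,{\rm d}H\to0$.
\item[$(iii)$] Let $\psi$ be admissible and let $Q(u)\ge\int_XWu^2\dv$ on $C_c^\infty(\Xo)$. If $(V[\psi]-W)_+\Psi^2$ is integrable, then $\int_X(V[\psi]-W)\Psi^2\dv\ge0$. In particular, $W\ge V[\psi]$ implies $W=V[\psi]$ a.e.
\end{itemize}
\end{lem}

\begin{proof}
If $\zeta$ is Lipschitz with compact support in $X'$, integration by parts gives
\begin{equation}\label{rep}
Q(\Psi\zeta)=\int_X\Psi^2|\nabla\zeta|^2\dv+\int_XV[\psi]\Psi^2\zeta^2\dv .
\end{equation}
Take a Lipschitz function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\xi_j:=\chi(j^{-1}\log\tau)$ and $\omega_j:=\chi(j^{-1}\log r)$. For bounded $E\subset\fa^+$,
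\begin{equation}\label{cut}
\int_E\tau|\nabla\xi_j|^2\,{\rm d}H\le\frac C{j^2}\int_{E\cap\{\tau\ge e^{-2j}\}}\frac{{\rm d}H}\tau\le\frac{C_E}j,\qquad\int_{\fa^+}r^{2-\ell}|\nabla\omega_j|^2\,{\rm d}H\le\frac Cj .
\end{equation}
On bounded sets $\delta\le C\tau$. Hence $u\xi_j\to u$ in $H^1(X)$ for $u\in C_c^\infty(X)$, and $(i)$ follows from \eqref{rep} with $\zeta=u\xi_j/\Psi$ and Fatou's lemma.

By \eqref{cut}, statement $(ii)$ holds with $\zeta_j=\omega_j\xi_{i(j)}$ if $i(j)$ grows fast enough.

In $(iii)$, the assumed inequality extends to $u=\Psi\zeta_j$ by approximation and Fatou's lemma. So \eqref{rep} gives
\[
\int_X(V[\psi]-W)\Psi^2\zeta_j^2\dv\ge-\int_X\Psi^2|\nabla\zeta_j|^2\dv\longrightarrow0 .
\]
We conclude by dominated convergence for the positive part of the integrand and Fatou's lemma for the negative part.
\end{proof}

We apply this lemma to products $\Pi(H)=\prod_{\alpha\in R}f_\alpha(\alpha(H))$ of positive functions of one variable. With $F_\alpha:=(f_\alpha'/f_\alpha)(\alpha(H))$ we have
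\begin{equation}\label{VPi}
V[\Pi]=U-\sum_{\alpha\in R}|\alpha|^2\frac{f_\alpha''}{f_\alpha}(\alpha(H))-\sum_{\alpha,\beta\in R,\ \alpha\ne\beta}\langle\alpha,\beta\rangle F_\alpha F_\beta .
\end{equation}
Let $Y\in\overline{\fa^+}$, $s=|H+Y|$, and let $w>0$ be smooth on $(0,\infty)$. Set
\[
A:=\frac{\ell-2}2+\sum_{\alpha\in R}\alpha(H+Y)F_\alpha,\qquad B(s):=-\frac{sw'(s)}{w(s)} .
\]
Since $\Delta_\fa(\Pi w(s))=w\Delta_\fa\Pi+\Pi\,(w''+(2A+1)w'/s)$, we get
\begin{equation}\label{AB}
V[\Pi\,w(s)]=V[\Pi]+\frac{sB'+B(2A-B)}{s^2}.
\end{equation}
We take $Y=0$, so that $s=r$, except in the proof of \eqref{shiftineq}.

The last sum in \eqref{VPi} is absent in rank one. It is classical that it vanishes when $F_\alpha=\kappa_\alpha/\alpha(H)$ with $\kappa$ invariant under the Weyl group, and this is proved by reduction to rank two, see \cite{Dunkl}. We need the following inequality version of that identity.

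\begin{lem}\label{cross}
Let $\mathcal C$ be the closed convex cone spanned by $R$. Let $\Theta:\mathcal C\to[0,\infty)$ be concave, homogeneous of degree one, and positive away from $0$. Let $\kappa_\alpha>0$, $\alpha\in R$, satisfy $\kappa_\beta\le\kappa_\alpha$ whenever $\alpha$ and $\beta$ are conjugate under the Weyl group and $\beta-\alpha\in\mathcal C$. Then the numbers $F_\alpha=\kappa_\alpha/\Theta(\alpha)$ satisfy
\[
\sum_{\alpha,\beta\in R,\ \alpha\ne\beta}\langle\alpha,\beta\rangle F_\alpha F_\beta\le0 .
\]
Equality holds if $\Theta$ is linear and conjugate roots have the same $\kappa_\alpha$.
\end{lem}

\begin{proof}
Two distinct elements of $R$ span a plane, so it suffices to treat the roots $\alpha_1,\dots,\alpha_m\in R$ in one such plane, listed in angular order. They are the positive roots of a system of rank two. Thus $m\in\{2,3,4,6\}$, consecutive roots form the angle $\pi/m$, and each $\alpha_i$ with $1<i<m$ is a combination of $\alpha_1$ and $\alpha_m$ with positive integer coefficients. If $m=2$ the two roots are orthogonal, so let $m\ge3$.

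Put $P_i:=\alpha_i/\Theta(\alpha_i)$ and write $P_i=bP_1+cP_m$ with $b,c\ge0$. Concavity and homogeneity give $1=\Theta(P_i)\ge b+c$. Hence the triangles $0P_iP_{i+1}$, whose interiors are disjoint, lie in the triangle $0P_1P_m$. Comparing areas and using $\sin\frac{(m-1)\pi}m=\sin\frac\pi m$, we find
\[
\sum_{i=1}^{m-1}|P_i||P_{i+1}|\le|P_1||P_m| .
\]
Roots whose indices have the same parity are conjugate, and all three roots are conjugate if $m=3$. Therefore $\kappa_{\alpha_i}\kappa_{\alpha_{i+1}}\le\kappa_{\alpha_1}\kappa_{\alpha_m}$. So the pairs $\{\alpha_i,\alpha_{i+1}\}$ and $\{\alpha_1,\alpha_m\}$ together contribute
\[
2\cos\frac\pi m\,\Big(\sum_{i=1}^{m-1}\kappa_{\alpha_i}\kappa_{\alpha_{i+1}}|P_i||P_{i+1}|-\kappa_{\alpha_1}\kappa_{\alpha_m}|P_1||P_m|\Big)\le0 .
\]
The only other nonorthogonal pairs occur for $m=6$. They are the pairs within $\{\alpha_1,\alpha_3,\alpha_5\}$ and within $\{\alpha_2,\alpha_4,\alpha_6\}$, and the argument for $m=3$ applies to each triple. Under the final assumptions of the lemma, every inequality above is an equality.
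\end{proof}

Let $\mu_\alpha\ge1$, $\alpha\in R$, take equal values on conjugate roots. Put $\Pi_\mu:=\prod_{\alpha\in R}\alpha(H)^{\mu_\alpha/2}$ and $N_\mu:=\ell+\sum_{\alpha\in R}\mu_\alpha$. The equality case of Lemma \ref{cross} shows that, for $\Pi=\Pi_\mu$,
\begin{equation}\label{flat}
V[\Pi_\mu]=U-\sum_{\alpha\in R}\frac{\mu_\alpha(\mu_\alpha-2)|\alpha|^2}{4\alpha(H)^2},\qquad A=\frac{N_\mu-2}2 .
\end{equation}
Moreover, $\Pi_\mu w(r)$ is admissible whenever $w\le Cr^{1-N_\mu/2}$.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Let $f_\alpha(t):=t^{d_\alpha/2}\tanh^{k_\alpha}(t/2)$, $\sigma(t):=t/\sinh t$ and $\sigma_\alpha:=\sigma(|\alpha|r)$. All sums below run over $R$. We have
\[
\frac{tf_\alpha'(t)}{f_\alpha(t)}=\frac{d_\alpha}2+k_\alpha\sigma(t).
\]

\noindent{\bf Step 1: the weight.} The function $\delta^{1/2}\Psi_{\lambda_1}$ has the form $\Pi\,w(r)$, with
\[
A=\frac{D-2}2+\sum k_\alpha\sigma(\alpha(H)),\qquad B=\frac{D-2}2+\sum k_\alpha\sigma_\alpha .
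\]
Since $\sigma$ decreases and $\alpha(H)\le|\alpha|r$, we have $A\ge B\ge0$. Passing from $\lambda_1$ to $\lambda$ replaces $B$ by $B+\frac\gamma2r^2g$. We use \eqref{AB}, the relation $\lambda_1-\lambda=\gamma^2/4$, and the identities
\begin{equation}\label{gh}
(rg)'=h,\qquad 1-r^2g^2=h+2g .
\end{equation}
They yield
\begin{equation}\label{Vlambda}
V_\lambda=V[\Pi]+\frac{rB'+B^2}{r^2}+(A-B)\Big(\frac{2B}{r^2}+\gamma g(r)\Big)+\frac{\gamma(\gamma+2)}4h(r)+\frac{\gamma(\gamma+1)}2g(r),
\end{equation}
where $V[\Pi]$ is given by \eqref{VPi} with $F_\alpha=\frac{d_\alpha}{2\alpha(H)}+\frac{k_\alpha}{\sinh\alpha(H)}$.

\smallskip
\noindent{\bf Step 2: the lower bound.} Lemma \ref{cross} applies with $\Theta(\xi)=\xi(H)$ and $\kappa_\alpha=\frac{d_\alpha}2+k_\alpha\sigma(\alpha(H))$. By direct computation,
\[
\frac{n_\alpha(n_\alpha-2)}{4\sinh^2t}-\frac{f_\alpha''(t)}{f_\alpha(t)}=\begin{cases}h(t)/4&\text{if }n_\alpha=1,\\ k_\alpha\eta(t)&\text{if }n_\alpha\ge2,\end{cases}\qquad\eta(t):=\frac{1+\cosh t}{\sinh^2t}-\frac2{t\sinh t}.
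\]
By Lemma \ref{elem}, $h$ is positive and $\eta$ is decreasing. Hence \eqref{U} and \eqref{VPi} give
\[
V[\Pi]\ge\sum k_\alpha|\alpha|^2\eta(|\alpha|r).
\]
Next, $t^2\eta+t\sigma'=\sigma^2-\sigma$, and so
\begin{align*}
r^2V[\Pi]+rB'+B^2&\ge\sum k_\alpha(\sigma_\alpha^2-\sigma_\alpha)+B^2\\
&=\frac{(D-2)^2}4+(D-3)\sum k_\alpha\sigma_\alpha+\sum k_\alpha\sigma_\alpha^2+\Big(\sum k_\alpha\sigma_\alpha\Big)^2 .
\end{align*}
If some $k_\alpha$ is positive, then $D\ge3$. Also $\sigma_\alpha\ge\sigma(r)\ge\sigma(r)^2$ because $|\alpha|\le1$, and $\sum k_\alpha=(N-D)/2$. The last expression is therefore at least
\[
\frac{(D-2)^2}4+\frac{N-D}2\Big(D-2+\frac{N-D}2\Big)\sigma(r)^2=\frac{(D-2)^2}4+\frac{(N-2)^2-(D-2)^2}4\,\sigma(r)^2 .
\]
Inserting this in \eqref{Vlambda} proves \eqref{radial} on $X'$. It also gives a positive radial lower bound for $V_\lambda$ when $D\ge3$. On $\mathbb H^2$, \eqref{Vlambda} gives $V_\lambda\ge h/4>0$.

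\smallskip
\noindent{\bf Step 3: regularity and criticality.} We can write $\Psi_\lambda=r^{1-N/2}\Phi(H)$, where $\Phi$ is a product of smooth, positive, even functions of $r$ and of the $\alpha(H)$. The function $\Phi$ is invariant under the Weyl group. Smooth Weyl-invariant functions on $\fa$ define smooth $K$-invariant functions on $X$ \cite[Chapter II, Theorem 5.8]{Hel}. Thus $V_\lambda$ is smooth in $\Xo$, and the bounds of Step 2 extend there by continuity. Since $\nabla\Phi(x_0)=0$ and $\Delta_Xr=(N-1)/r+O(r)$, we get $V_\lambda=\frac{(N-2)^2}{4r^2}+O(1)$ at the pole.

Finally, $\psi=\delta^{1/2}\Psi_\lambda$ is admissible, because each factor of the product in \eqref{Psi} is at most $(\alpha(H)/(|\alpha|r))^{1/2}\le1$. Parts $(i)$ and $(iii)$ of Lemma \ref{gs} give \eqref{mainineq} and the criticality.\qed

\medskip
\noindent{\bf Proof of \eqref{shiftineq}.} Put $b_\alpha:=\alpha(Z)\ge0$. We claim that $b_\alpha\ge\sqrt2$ whenever $n_\alpha=1$. For simple roots this is the definition of $Z$. Any other $\alpha\in R$ is mapped by a simple reflection to some $\alpha'\in R$ of smaller height, and then $n_{\alpha'}=n_\alpha$ and $b_{\alpha'}\le b_\alpha$. The claim follows by induction.

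Define
\[
\vartheta(t,b):=t+b\tanh(t/b)\quad(b>0),\qquad\vartheta(t,0):=t .
\]
This function is continuous and homogeneous of degree one on $[0,\infty)^2$. It is concave there, since $\tanh$ is concave on $[0,\infty)$. Choose $f_\alpha>0$ with $f_\alpha'/f_\alpha=1/\vartheta(t,b_\alpha)$. Then Lemma \ref{cross} applies with $\kappa_\alpha=1$ and $\Theta(\xi)=\vartheta(\xi(H),\xi(Z))$.

If $b_\alpha=0$, then $f_\alpha''=0$. If $b=b_\alpha>0$, then
\[
-\frac{f_\alpha''}{f_\alpha}=\frac{\partial_t\vartheta-1}{\vartheta^2}=\Big(t\cosh\frac tb+b\sinh\frac tb\Big)^{-2}>0 .
\]
For $b\ge\sqrt2$ we have
\[
t\cosh\frac tb+b\sinh\frac tb=2\sum_{j\ge0}\frac{j+1}{b^{2j}}\,\frac{t^{2j+1}}{(2j+1)!}\le2\sinh t .
\]
Hence $f_\alpha''/f_\alpha\le n_\alpha(n_\alpha-2)/(4\sinh^2t)$ in all cases, and $V[\Pi]\ge0$ by \eqref{U} and \eqref{VPi}.

Now use \eqref{AB} with $Y=Z$ and $w(s)=s^{1-\nu/2}$, so that $B=(\nu-2)/2$. Since $\vartheta(t,b)\le t+b$, we have $\alpha(H+Z)F_\alpha\ge1$ for each $\alpha\in R$, and hence $A\ge B$. Thus $V[\Pi w]\ge B^2|H+Z|^{-2}$, and Lemma \ref{gs}$(i)$ applies.\qed

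\medskip
\noindent{\bf Proof of Theorem \ref{scal}.} Take $\mu_\alpha=n_\alpha$. By \eqref{flat},
\[
V[\Pi_\mu]=-\sum_{\alpha\in\Sigma^+}c_\alpha|\alpha|^2h(\alpha(H)).
\]
The function $\delta^{-1/2}\Pi_\mu$ is a constant multiple of $J^{-1/2}$, where $J=\prod_{\alpha\in\Sigma^+}(\sinh\alpha(H)/\alpha(H))^{m_\alpha}$ is the volume density in normal coordinates $x$ at $x_0$. Since $J=1-\frac16{\rm Ric}(x,x)+O(|x|^3)$, the function $\lambda_1+V[\Pi_\mu]=-J^{1/2}\Delta_XJ^{-1/2}$ equals $S/6$ at $x_0$. As $h(0^+)=1/3$, this function is $\Omega$. By \eqref{AB},
\[
\lambda_1+V[\Pi_\mu r^{1-N/2}]=\Omega+\frac{(N-2)^2}{4r^2},
\]
and Lemma \ref{gs} gives the inequality and the criticality.

We have $0<h\le1/3$. Also $c_\alpha<0$ only if $m_\alpha=1$, and in that case $c_\alpha=-1/4$. Hence $\Omega\ge\frac S6-\frac1{12}\sum_{m_\alpha=1}|\alpha|^2$. Compute $S$ in an orthonormal basis extending one of $\fa$, and keep only the planes containing a basis vector of $\fa$. The curvature is nonpositive, $\fa$ is flat, and ${\rm Ric}(H,H)=-\sum_{\alpha\in\Sigma^+}m_\alpha\alpha(H)^2$. Therefore $S\ge2\sum_{\alpha\in\Sigma^+}m_\alpha|\alpha|^2$, and so $\Omega\ge\frac S6-\frac S{24}=\frac S8$.\qed

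\section{Optimality issues: proof of Theorems \ref{best}, \ref{shift} and Corollary \ref{both}}\label{optimality}

\begin{lem}\label{ends}
Suppose that $Q(u)\ge c\int_Xu^2r^{-2}\dv$ for all $u\in C_c^\infty(\mathcal O)$. If $\mathcal O$ is a punctured ball centred at $x_0$, then $c\le(N-2)^2/4$. If $\mathcal O$ is the exterior of a ball, then $c\le(\nu-2)^2/4$.
\end{lem}

\begin{proof}
In the first case take $u(x)=\varphi(x/T)$ in normal coordinates, with $\varphi\in C_c^\infty(\mathbb R^N\setminus\{0\})$, and let $T\to0$. The limit is the Euclidean Hardy inequality with constant $c$, so $c\le(N-2)^2/4$.

In the second case take $u=\delta^{-1/2}\varphi(H/T)$ with $\varphi\in C_c^\infty(\fa^+)$, and let $T\to\infty$. Since $T^2U(TH)\to0$ locally uniformly in $\fa^+$, we get
\[
\int_{\fa^+}|\nabla\varphi|^2\,{\rm d}H\ge c\int_{\fa^+}\frac{\varphi^2}{r^2}\,{\rm d}H .
\]
Let $\mu_\alpha=2$ for all $\alpha$. Then $\psi=\Pi_\mu r^{1-\nu/2}$ is admissible, and $-\Delta_\fa\psi=\frac{(\nu-2)^2}{4r^2}\psi$ by \eqref{AB} and \eqref{flat}. Choosing $\varphi=\psi\zeta_j$, with $\zeta_j$ from Lemma \ref{gs}$(ii)$, gives
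\[
\Big(c-\frac{(\nu-2)^2}4\Big)\int_{\fa^+}\frac{\psi^2\zeta_j^2}{r^2}\,{\rm d}H\le\int_{\fa^+}\psi^2|\nabla\zeta_j|^2\,{\rm d}H\longrightarrow0 .
\]
Hence $c\le(\nu-2)^2/4$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{shift}.} The inequality was proved in Section \ref{proofs}. Both weights in \eqref{shiftineq} are asymptotic to $r^{-2}$ at infinity, so sharpness follows from Lemma \ref{ends}.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{both}.} On $\mathbb H^2$ take $W=V_{\lambda_1}=h/4$. Otherwise let $W_0$ be the right hand side of \eqref{radial} for $\gamma=0$, and let $W_\infty=\frac{(\nu-2)^2}4(r+|Z|)^{-2}$. For some $c>0$, both are at least $c/r^2$ when $r\ge1$. Choose a smooth $\theta(r)$, equal to $0$ for $r\le1$ and to $\pi/2$ for large $r$, with $\theta'^2\le c/(2r^2)$. The localization formula
\[
Q(u)=Q(u\cos\theta)+Q(u\sin\theta)-\int_X\theta'^2u^2\dv
\]
shows that $-\Delta_X-\lambda_1\ge W$, where $W:=W_0\cos^2\theta+W_\infty\sin^2\theta-\theta'^2>0$. This weight has the required limits.

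If a nonnegative Schr\"odinger operator $P$ is not critical in a domain and $\varphi\gneqq0$ is a test function there, then $P-t\varphi$ is critical for some $t>0$ \cite{Pin}. So, if necessary, we add to $W$ a multiple of a radial test function on $\Xo$. The last assertion follows from Lemma \ref{ends}.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{best}.} The bounds \eqref{twosided} follow from Theorem \ref{main} and Lemma \ref{ends}. In case $(i)$ we have $D=\nu$ or $D=N$, so they coincide.

We turn to $(ii)$. The constant $I_X(\lambda_1)$ does not change when the metric is scaled. We may thus use orthonormal coordinates $t_1>\dots>t_p>0$ on $\fa^+$ in which the positive roots are $t_i\pm t_j$ for $i<j$, with multiplicity $1$, and $t_i$, with multiplicity $p+1$. For an integer $k\ge4$, let $\mu=1$ on the roots $t_i\pm t_j$ and $\mu=k$ on the roots $t_i$. Then $N_\mu=p(p+k)$. By \eqref{flat}, each of the $p(p-1)$ roots $t_i\pm t_j$ contributes $\frac12h(t_i\pm t_j)\le\frac16$ to $V[\Pi_\mu]$. Hence
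\begin{equation}\label{grass}
V[\Pi_\mu]\le\frac{p(p-1)}6+\sum_{i=1}^p\Big(\frac{p^2-1}{4\sinh^2t_i}-\frac{k(k-2)}{4t_i^2}\Big).
\end{equation}

\noindent{\bf Step 1: failure of \eqref{guess}.} Take $k=p+1$, so that $N_\mu=N$. The sum in \eqref{grass} is then $-\frac{p^2-1}4\sum_ih(t_i)$. By Lemma \ref{elem}, $h(t)\ge\frac13-\frac{t^2}{15}$, and therefore
\[
V[\Pi_\mu]\le-\frac{p(p-1)^2}{12}+\omega^2r^2,\qquad\omega:=\sqrt{\frac{p^2-1}{60}} .
\]
The function $\psi=\Pi_\mu r^{1-N/2}e^{-\omega r^2/2}$ is admissible. Formula \eqref{AB} with $B=A+\omega r^2$ gives
\[
V[\psi]=V[\Pi_\mu]+\frac{(N-2)^2}{4r^2}+2\omega-\omega^2r^2\le\frac{(N-2)^2}{4r^2}+\sqrt{\frac{p^2-1}{15}}-\frac{p(p-1)^2}{12}.
\]
For $p\ge3$ we have $\sqrt{(p^2-1)/15}<p/3\le p(p-1)^2/12$. Thus $V[\psi]<\frac{(N-2)^2}{4r^2}$ everywhere, and Lemma \ref{gs}$(iii)$ shows that $I_{X_p}(\lambda_1)<(N-2)^2/4$.

\smallskip
\noindent{\bf Step 2: asymptotics.} For $T>0$ the function $\psi=\Pi_\mu e^{-r^2/(4T)}$ is admissible, and
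\[
V[\psi]=V[\Pi_\mu]+\frac{N_\mu}{2T}-\frac{r^2}{4T^2}.
\]
After normalization, $\psi^2\,{\rm d}H$ is the law of the singular values of a $p\times(p+k)$ matrix with independent centred real Gaussian entries of variance $T$. Let $\mathbb E$ denote the expectation. We have
\[
\mathbb E\,r^2=N_\mu T,\qquad\mathbb E\sum_{i=1}^pt_i^{-4}=\frac{p(p+k-1)}{T^2k(k-1)(k-3)} .
\]
The second formula is the trace of the second moment of an inverse Wishart matrix \cite{vR}. Now use Jensen's inequality, Lemma \ref{gs}$(iii)$ with $W=I_{X_p}(\lambda_1)r^{-2}$, \eqref{grass}, and $\sinh^2t\ge t^4/3$. We obtain
\[
\frac{I_{X_p}(\lambda_1)}{N_\mu T}\le I_{X_p}(\lambda_1)\,\mathbb E\,r^{-2}\le\mathbb E\,V[\psi]\le\frac{N_\mu}{4T}+\frac{p^2}6+\frac{3p^3(p+k-1)}{4T^2k(k-1)(k-3)} .
\]
With $k=\lfloor p^{4/5}\rfloor$ and $T=p^{-1/5}$, this gives $I_{X_p}(\lambda_1)\le\frac14p^4+O(p^{19/5})$. Since $D=p^2+2p$, the matching lower bound is in \eqref{twosided}.\qed

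\section{The hyperbolic space: proof of Theorem \ref{hyp}}\label{hyperbolic}

On $\hn$ we have $U=a/\sinh^2r$, $a+\frac14=\frac{(N-2)^2}4$ and $\lambda_1-\frac a3=\frac{N(N-1)}6$. Put $q:=\frac13-h>0$ and $\mathcal Dy:=y'+y/r$. For a smooth $w>0$ and $y=-w'/w$ we find
\[
\lambda_1+V[\sqrt r\,w]=\frac{(N-2)^2}{4r^2}+\frac{N(N-1)}6+\mathcal T[y],\qquad\mathcal T[y]:=aq+\mathcal Dy-y^2 .
\]
If $w$ is bounded, then $\sqrt r\,w$ is admissible, and parts $(i)$ and $(iii)$ of Lemma \ref{gs} yield
\begin{equation}\label{barta}
\inf_{r>0}\mathcal T[y]\le\hat\lambda^N-\frac{N(N-1)}6\le\sup_{r>0}\mathcal T[y].
\end{equation}
In particular, \eqref{barta} holds for every $y\ge0$ that is smooth on $[0,\infty)$.

\medskip
\noindent{\bf Proof of (i).} The potential $a\,h(|x|)$ on $\mathbb R^2$ is smooth, bounded and positive, and it vanishes at infinity. Thus $-\Delta-a\,h(|x|)$ has essential spectrum $[0,\infty)$. Its quadratic form takes negative values, because $-\Delta$ is critical in $\mathbb R^2$. So it has a lowest eigenvalue $\mathcal E<0$, which is simple. The eigenfunction $w\in H^2(\mathbb R^2)$ can be taken positive, and it is radial, smooth and bounded. For this $w$, $\mathcal T[y]=a/3+\mathcal E$ is constant. By \eqref{barta}, $\hat\lambda^N=\lambda_1+\mathcal E$, and criticality follows from Lemma \ref{gs}$(iii)$.

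\medskip
\noindent{\bf Proof of (ii).} Note that $\Lambda_N(\theta)=\frac{N(N-1)}6+2\beta$, where $\beta$ is the positive root of $15\beta^2+\theta\beta=a$.

For $\theta=6$ take $y=\beta r\sqrt z$ with $z:=5/(5+r^2)$. Then $\mathcal Dy=\beta(z^{3/2}+z^{1/2})\ge2\beta z$ and $y^2=5\beta^2(1-z)$. By Lemma \ref{elem}, $q\ge(1-z)/3$. Hence
\[
\mathcal T[y]\ge2\beta z+\Big(\frac a3-5\beta^2\Big)(1-z)=2\beta .
\]
For $\theta=4$ take $y=3\beta rg$. By Lemma \ref{elem}, $g\le(1-q)/3$, so \eqref{gh} gives
\[
\mathcal T[y]=aq+3\beta(h+g)-9\beta^2(1-h-2g)\le2\beta+(a-4\beta-15\beta^2)q=2\beta .
\]
By \eqref{barta}, $\Lambda_N(6)\le\hat\lambda^N\le\Lambda_N(4)$. The other two inequalities follow from the definition of $\Lambda_N$ and from $\frac{N(N-1)}6-(N-2)=\frac{(N-3)(N-4)}6\ge0$.

\medskip
\noindent{\bf Proof of (iii).} Let $\varphi:=\sqrt{15q}$ and $\theta:=100/21$. Since $q=\frac{r^2}{15}-\frac{2r^4}{189}+O(r^6)$ is even and analytic near $0$, the function $\varphi$ extends to an odd analytic function there, with $\varphi=r-\frac5{63}r^3+O(r^5)$. Hence
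\[
\mathcal D\varphi=2-\frac{20}{63}r^2+O(r^4)=2-\theta q+O(q^2)\qquad\text{as }r\to0 .
\]
On $[1,\infty)$, $q$ is bounded away from $0$, and $q$ and $q'$ are bounded. So there is an absolute constant $C_1$ such that
\[
|\mathcal D\varphi-2+\theta q|\le C_1q^2,\qquad|\mathcal D(q\varphi)|\le C_1q\qquad\text{on }(0,\infty).
\]
For $\varepsilon=\pm1$ and $\beta>0$ take $y=(\beta-\varepsilon C_1q/30)\varphi$. Then
\[
\mathcal T[y]=2\beta+(a-15\beta^2-\theta\beta)q+\beta\big(\mathcal D\varphi-2+\theta q+\varepsilon C_1q^2\big)-\frac{\varepsilon C_1}{30}\mathcal D(q\varphi)-\frac{C_1^2}{60}q^3 .
\]
The last two terms together are at most $C_2q$ in absolute value, with $C_2$ an absolute constant. For large $N$, let $\beta$ be the positive root of $15\beta^2+\theta\beta=a-\varepsilon C_2$. Then $y\ge0$ and $\varepsilon(\mathcal T[y]-2\beta)\ge0$. For both signs,
\[
2\beta=\frac{\sqrt{60a}-\theta}{15}+O(N^{-1})=\frac{N-2}{\sqrt{15}}-\frac{20}{63}+O(N^{-1}),
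\]
and \eqref{barta} gives the claim.

\medskip
\noindent{\bf Proof of (iv).} We use the comparison argument of \cite{BGGP}. With $w$ as in $(i)$, the function $\Psi=\sqrt r\,w\,(\sinh r)^{(1-N)/2}$ solves
\[
-\Delta_{\hn}\Psi=\Big(\hat\lambda^N+\frac{(N-2)^2}{4r^2}\Big)\Psi>0 .
\]
Thus $\Psi'\sinh^{N-1}r$ is decreasing. It is negative near $0$, so $\Psi'<0$ everywhere. On a manifold $M$ as in the statement, Laplacian comparison gives $\Delta_Mr\ge(N-1)\coth r$. Hence $\Psi(r)$ is a positive supersolution of the same equation on $M\setminus\{x_0\}$, and the inequality follows as in \eqref{rep}.\qed

\appendix
\section{Elementary inequalities}

\begin{lem}\label{elem}
The functions $h$ and $\eta$ are positive and decreasing on $(0,\infty)$, and for $t>0$
\[
\frac13-\frac{t^2}{15}\le h(t)\le\frac5{3(5+t^2)},\qquad3g(t)\le h(t)+\frac23 .
\]
\end{lem}

\begin{proof}
Write $\sinh^2t=\sum_{j\ge1}s_jt^{2j}$ with $s_j=2^{2j-1}/(2j)!$. Then $s_1=1$, $s_2=\frac13$, $s_3=\frac2{45}$, and $s_{j+1}/s_j=\frac4{(2j+1)(2j+2)}$, which is at most $\frac2{15}$ for $j\ge2$.

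If the sequence $\rho_j$ decreases, then $\sum\rho_js_jx^j/\sum s_jx^j$ decreases for $x>0$. Indeed, the numerator of its derivative is $\sum_{i<j}(j-i)(\rho_j-\rho_i)s_is_jx^{i+j-1}$. With $x=t^2$, the functions $h$ and $\eta$ have this form, with $\rho_j=s_{j+1}/s_j$ and $\rho_j=\frac{2j-1}{2j+1}2^{1-2j}$ respectively. Both sequences are positive and decreasing.

After clearing denominators, the three inequalities become, in order,
\begin{align*}
\Big(1-\frac{t^2}3+\frac{t^4}{15}\Big)\sinh^2t-t^2&=\sum_{j\ge2}\Big(s_{j+2}-\frac{s_{j+1}}3+\frac{s_j}{15}\Big)t^{2j+4}\ge0,\\
15t^2+3t^4-(15-2t^2)\sinh^2t&=\sum_{j\ge2}(2s_j-15s_{j+1})\,t^{2j+2}\ge0,\\
\Big(4+\frac{2t^2}3\Big)\sinh^2t-3t\sinh t\cosh t-t^2&=\frac23\sum_{j\ge2}(j-2)(j-3)s_j\,t^{2j}\ge0 .
\end{align*}
In each series all coefficients are nonnegative.
\end{proof}

\end{document}
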